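\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[a4paper,lmargin=2cm,rmargin=2cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem*{PropositionA}{Proposition A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\newtheorem*{TheoremD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[On normal subgroups in automorphism groups: an elementary proof]{On normal subgroups in automorphism groups of right-angled Artin groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

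\begin{document}

\begin{abstract}
M\"oller and Varghese determined the largest normal subgroup without non-abelian free subgroups in the automorphism group of a right-angled Artin group. We give a short self-contained proof of their theorem. It needs neither the Margulis normal subgroup theorem, nor Baudisch's theorem, nor a generating set of the automorphism group. The same argument yields their criterion for the existence of finite normal subgroups in the automorphism group of a graph product of cyclic groups.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} Primary: 20E36; Secondary: 20F36, 20E05.
\end{abstract}

\maketitle

\section{Introduction}

Call a group \emph{full-sized} if the free group $F_2$ embeds in it. In many classes of groups, those that are not full-sized are very restricted. The model is the theorem of Tits \cite{Tits}, by which such a group is virtually solvable as soon as it is finitely generated and linear. For the \emph{normal} subgroups of a given group one may hope for more, namely an explicit subgroup that contains all the non full-sized ones. M\"oller and Varghese \cite{MV} found this subgroup for automorphism groups of right-angled Artin groups, and Paris and Varghese \cite{PV} did so for Coxeter groups and their automorphism groups. The purpose of this note is to prove the former result by elementary means.

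\subsection{Automorphism groups of right-angled Artin groups}
Let $\Gamma$ be a non-empty finite simplicial graph. The \emph{right-angled Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. The result is easiest to state when there is no center.

\begin{PropositionA}[{\cite[Prop.~A]{MV}}]
If $A_\Gamma$ has trivial center, then every non-trivial normal subgroup of $\Aut(A_\Gamma)$ is full-sized.
\end{PropositionA}

In general, let $v_1,\ldots,v_n$ be the vertices that are adjacent to all other vertices, let $\Delta$ be the clique they span, and let $w_1,\ldots,w_m$ be the remaining vertices. Then $A_\Gamma=A_\Delta\times A_{\Gamma-\Delta}$, and $A_\Delta\cong\Z^n$ is the center. Let $\iota$ be the automorphism that inverts every $v_j$ and fixes every $w_i$, and put
$$T_\Delta:=\{f\in\Aut(A_\Gamma)\mid f(v_j)=v_j\text{ and }w_i^{-1}f(w_i)\in A_\Delta\text{ for all }i,j\}.$$

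For the graph in Figure 1 we have $A_\Gamma\cong\Z\times F_2$. Here $T_\Delta\cong\Z^2$ consists of the automorphisms that multiply $w_1$ and $w_2$ by powers of $v_1$, and conjugation by $\iota$ changes the sign of both exponents.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw (0,0)--(4,0);
\foreach \x/\name in {0/w_1,2/v_1,4/w_2}{
  \fill (\x,0) circle (3pt);
  \node at (\x,-0.45) {$\name$};
}
\end{tikzpicture}
\caption{A graph with $n=1$ and $m=2$.}
\end{figure}

\begin{TheoremB}[{cf.\ \cite[Thm.~B]{MV}}]
The subgroup $R:=\langle T_\Delta,\iota\rangle$ is normal in $\Aut(A_\Gamma)$, is not full-sized, and contains every non full-sized normal subgroup. Thus it is the unique maximal non full-sized normal subgroup. It is trivial if $n=0$, and otherwise
\begin{enumerate}
\item $m=0$ and $R=\{\id,\iota\}$, or
\item $n,m\geq1$ and $R=T_\Delta\rtimes\{\id,\iota\}\cong\Z^{nm}\rtimes\Z/2\Z$.
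\end{enumerate}
In case {\rm(ii)}, every non-trivial non full-sized normal subgroup $N$ satisfies $N\cap T_\Delta\cong\Z^l$ for some $l\in\{n,2n,\ldots,mn\}$. In particular, if such an $N$ is minimal, then $N\cong\Z^l$ with $n\leq l\leq nm$.
\end{TheoremB}

That $n$ divides $l$ is a small addition to the statement in \cite{MV}. The theorem has the following consequence.

\begin{CorollaryC}[{\cite[Cor.~C and D]{MV}}]
If $\Gamma$ is a clique, then $\{\id,\iota\}$ is the center of $\Aut(A_\Gamma)$ and is its only non-trivial finite normal subgroup. For all other $\Gamma$, the center and all finite normal subgroups of $\Aut(A_\Gamma)$ are trivial.
\end{CorollaryC}

\subsection*{Structure of the proofs of Proposition A and Theorem B}
As in \cite{MV}, we let a non full-sized normal subgroup $N$ act on $A_\Delta$ and on $A_\Gamma/A_\Delta$. In that paper the first action is controlled by the Margulis normal subgroup theorem \cite{Margulis} for $n\geq3$ and by a separate argument for $n=2$. The second is controlled by Baudisch's theorem on two-generator subgroups \cite{Baudisch}, or alternatively by the subgroup theorem of Antol\'in and Minasyan \cite{AM}. The normality of $R$ is checked on the generating set of \cite{CG}.

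We treat both actions with one observation: \emph{$N$ meets every non-abelian free subgroup trivially.} Two explicit families of free subgroups suffice. For a non-scalar $g\in\GL_n(\Z)$ we write down a transvection $t$ such that $t$ and $gtg^{-1}$ freely generate a free group. This group contains the commutator of $g$ and $t$, and it follows that $N$ acts on $A_\Delta$ by $\pm I$. In $A_\Gamma$ the normal closure of each $w_i$ is non-abelian free, and it follows that $N$ acts trivially on $A_\Gamma/A_\Delta$. Finally, $R$ is normal because it is the preimage of a central subgroup.

The individual tools are known, and our contribution is to combine them in this way. Antol\'in, Minasyan and Sisto \cite[Lemma 9.1]{AMS} intersect a normal subgroup with a free subgroup to show that non full-sized normal subgroups of subgroups of $A_\Gamma$ are central. The splitting in Lemma \ref{closure} is a one-vertex version of constructions of Hermiller and \v{S}uni\'c \cite{HS} and of Holt and Rees \cite[\S4]{HR}; we index by cosets and so need no normal form in $A_\Gamma$. The free pair of $2\times2$ matrices goes back to Sanov \cite{Sanov}. Taking commutators with transvections is a classical way to study normal subgroups of linear groups, see \cite{Brenner}, and ping-pong for pairs of transvections appears for instance in \cite{GP}. Commutators with inner automorphisms are used in \cite[\S2]{MV}, and the description of $T_\Delta$ is standard, see \cite{CV,MV}. Everything that Theorem B needs is proved below.

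\subsection{Automorphism groups of graph products}
Adding to the presentation of $A_\Gamma$ a relation $u^{k_u}=1$ with $k_u\geq2$ for some of the vertices $u$, possibly none, gives a \emph{graph product of cyclic groups} $G_\Gamma$. Again $G_\Gamma=G_\Delta\times G_{\Gamma-\Delta}$. With little extra work the method gives the following criterion, in which (ii) combines two of the cases listed in \cite{MV}.

\begin{TheoremD}[{\cite[Thm.~G]{MV}}]
All finite normal subgroups of $\Aut(G_\Gamma)$ are trivial if and only if
\begin{enumerate}
\item $\Delta$ is empty, or
\item $\Delta$ is a single vertex of order $2$, and all other vertices, if any, have finite odd order, or
\item all vertices of $\Delta$, and at least one vertex outside $\Delta$, have infinite order.
\end{enumerate}
\end{TheoremD}

\subsection*{Structure of the paper}
Chapter 2 contains two lemmas on free subgroups. In Chapter 3 we apply them to the two actions and obtain Proposition A. Theorem B and Corollary C are proved in Chapter 4, and Theorem D in Chapter 5.

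\section{Free subgroups}

In this chapter we prove the observation from the introduction and describe the normal closure of a vertex.

\begin{lemma}\label{meet}
Let $N$ be a non full-sized normal subgroup of a group $G$. Then $N\cap F=\{1\}$ for every non-abelian free subgroup $F\subseteq G$.
\end{lemma}

\begin{proof}
Let $a,b$ be distinct elements of a basis of $F$, and suppose that $1\neq r\in N\cap F$. For large $k$, the reduced word of $s:=b^krb^{-k}$ begins and ends with letters from $\{b,b^{-1}\}$. The same then holds for all non-zero powers of $s$. Hence nothing cancels in an alternating product of words $s^i$ and $as^ja^{-1}$ with non-zero exponents. So $s$ and $asa^{-1}$ generate a copy of $F_2$ in $N$, a contradiction.
\end{proof}

The next lemma is stated for $G_\Gamma$ because the proof is the same. Theorem B only uses the case $G_\Gamma=A_\Gamma$.

\begin{lemma}\label{closure}
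Let $w$ be a vertex outside $\Delta$. Its normal closure $K_w$ in $G_\Gamma$ is a free product of at least two copies of $\langle w\rangle$. In particular, if $G_\Gamma=A_\Gamma$, then $K_w$ is a non-abelian free group.
\end{lemma}

\begin{proof}
Let $H:=G_{\Gamma-w}$ and let $L\subseteq H$ be generated by the neighbors of $w$. Let $F$ be the free product of copies $\langle x_C\rangle$ of $\langle w\rangle$, one for each coset $C\in H/L$. Form $F\rtimes H$ with $hx_Ch^{-1}=x_{hC}$. We define
$$G_\Gamma\to F\rtimes H,\quad w\mapsto x_L,\qquad\text{and}\qquad F\rtimes H\to G_\Gamma,\quad x_{hL}\mapsto hwh^{-1},$$
where both maps send each vertex other than $w$ to itself. Since $L$ commutes with $x_L$ in the one group and with $w$ in the other, these are well-defined homomorphisms. They are inverse to each other on generators. Hence $K_w$ is isomorphic to the normal closure of $x_L$, which is $F$.

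Some vertex $u\neq w$ is not adjacent to $w$. The retraction $H\to\langle u\rangle$ that kills all other vertices kills $L$, so $u\notin L$ and $|H/L|\geq2$.
\end{proof}

\begin{remark}
The splitting also proves the well-known fact that $G_\Delta$ is the whole center. Let $z=kh$ be central, with $k\in F$ and $h\in H$. Then $h$ acts on $F$ by an inner automorphism, hence trivially on the abelianization of $F$, hence fixes every $x_C$. Therefore $k\in Z(F)=\{1\}$. So $z$ is fixed by the retraction that kills $w$. Composing these retractions for $w_1,\ldots,w_m$ gives $z\in G_\Delta$.
\end{remark}

\section{Normal subgroups in automorphism groups}

We now apply Lemma \ref{meet}, first in $\GL_n(\Z)$ and then in $\Aut(A_\Gamma)$. We write $[x,y]:=xyx^{-1}y^{-1}$. This element lies in every normal subgroup that contains $x$ or $y$.

\begin{proposition}\label{linear}
A non full-sized normal subgroup $N$ of $\GL_n(\Z)$ is contained in $\{\pm I\}$.
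\end{proposition}

\begin{proof}
Suppose that $g\in N$ is not scalar, and choose a non-zero $u\in\Z^n$ that is not an eigenvector of $g$. Then neither $gu$ nor $g^{-1}u$ lies in $\Q u$. The space of linear forms on $\Q^n$ that vanish at $u$ is not a union of two proper subspaces, so there is a linear form $\lambda$ with
$$\lambda(u)=0,\qquad p:=\lambda(gu)\neq0,\qquad q:=\lambda(g^{-1}u)\neq0.$$
Rescale $\lambda$ so that $\lambda(\Z^n)\subseteq2\Z$. Then $|p|,|q|\geq2$. Consider the transvection $t\in\GL_n(\Z)$ and its conjugate $s:=gtg^{-1}$ given by
$$t(x)=x+\lambda(x)\,u,\qquad s(x)=x+\lambda(g^{-1}x)\,gu.$$
They preserve the plane with basis $u,gu$ and act on it by
$$\begin{pmatrix}1&p\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\q&1\end{pmatrix}.$$
In the coordinates $(\xi,\eta)$ of this basis, non-zero powers of $t$ map $\{|\xi|<|\eta|\}$ into $\{|\xi|>|\eta|\}$, and non-zero powers of $s$ map the second set into the first. Every non-trivial reduced word in $s,t$ is conjugate to one that begins and ends with a non-zero power of $t$, and such a word moves $(0,1)$ into the second set. Hence $\langle s,t\rangle$ is free with basis $s,t$. But $1\neq st^{-1}=[g,t]\in N$, which contradicts Lemma \ref{meet}.
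\end{proof}

Let $\gamma\colon A_\Gamma\to\Aut(A_\Gamma)$ be the homomorphism that sends $x$ to the conjugation $\gamma_x\colon y\mapsto xyx^{-1}$. For every automorphism $f$ we have $f\gamma_xf^{-1}=\gamma_{f(x)}$.

\begin{proposition}\label{quotient}
A non full-sized normal subgroup $N$ of $\Aut(A_\Gamma)$ acts trivially on $A_\Gamma/A_\Delta$.
\end{proposition}

\begin{proof}
Let $f\in N$ and $x\in A_\Gamma$. We have to show that $c:=f(x)x^{-1}$ is central, that is, commutes with every vertex $w$ outside $\Delta$. By Lemma \ref{closure} the group $K_w$ is non-abelian free. It has trivial center, so $\gamma$ is injective on it, and Lemma \ref{meet} gives
\begin{equation}\label{trivial}
N\cap\gamma(K_w)=\{\id\}.
\end{equation}
Now $\gamma_c=[f,\gamma_x]\in N$, and therefore $\gamma_{[c,w]}=[\gamma_c,\gamma_w]\in N$. As $[c,w]\in K_w$, it follows that $[c,w]=1$.
\end{proof}

The case $A_\Delta=\{1\}$ is Proposition A.

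\section{Proof of Theorem B}

We first write $T_\Delta$ in coordinates. Identify $A_\Delta$ with $\Z^n$. For an integer $n\times m$ matrix $X$ with columns $z_1,\ldots,z_m\in A_\Delta$, put $\tau_X(v_j):=v_j$ and $\tau_X(w_i):=w_iz_i$. Since the $z_i$ are central, this defines an endomorphism of $A_\Gamma$, and $\tau_X\tau_Y=\tau_{X+Y}$. Thus $X\mapsto\tau_X$ is an isomorphism $\Z^{n\times m}\to T_\Delta$. Every $g\in\GL_n(\Z)$ extends to the automorphism $\hat g:=g\times\id$ of $A_\Delta\times A_{\Gamma-\Delta}$. The extension of $-I$ is $\iota$, and evaluation on the vertices gives
\begin{equation}\label{conj}
\hat g\,\tau_X\,\hat g^{-1}=\tau_{gX}.
\end{equation}

\begin{proof}[Proof of Theorem B]
The center is characteristic, so there is a homomorphism
$$\pi=(\pi_1,\pi_2)\colon\Aut(A_\Gamma)\to\GL_n(\Z)\times\Aut(A_\Gamma/A_\Delta).$$
Its kernel is $T_\Delta$, and $\pi(\iota)=(-I,\id)$. Hence $R$ is the preimage of the central subgroup $\{\pm I\}\times\{\id\}$ and is normal. It is trivial if $n=0$, and it equals $T_\Delta\rtimes\{\id,\iota\}\cong\Z^{nm}\rtimes\Z/2\Z$ if $n\geq1$. Being virtually abelian, it is not full-sized.

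Let $N$ be a non full-sized normal subgroup. Its image $\pi_1(N)$ is normal because $\pi_1$ is surjective. It is not full-sized because lifts of a free basis again generate freely. So $\pi_1(N)\subseteq\{\pm I\}$ by Proposition \ref{linear}, while $\pi_2(N)=\{\id\}$ by Proposition \ref{quotient}. This proves $N\subseteq R$.

Now let $n,m\geq1$ and $N\neq\{\id\}$, and put $M:=\{X\mid\tau_X\in N\}\cong N\cap T_\Delta$. Then $M\neq0$. Indeed, either $N\subseteq T_\Delta$, or $N$ contains some $f\in T_\Delta\iota$ and hence, by \eqref{conj}, all the elements $[\tau_X,f]=\tau_{2X}$.

Let $E_{ij}$ denote the $n\times n$ matrix units. By \eqref{conj}, the group $M$ is stable under left multiplication by $E_{ij}=(I+E_{ij})-I$ for $i\neq j$. It is also stable under $E_{ii}$, which is $I$ if $n=1$ and is $E_{ij}E_{ji}$ with $j\neq i$ otherwise. The matrix $E_{ij}X$ has the $j$-th row of $X$ as its $i$-th row and is zero elsewhere. So if $\Lambda\subseteq\Z^m$ is the group of first rows of elements of $M$, then $M$ consists of all matrices with rows in $\Lambda$. Therefore $M\cong\Lambda^n\cong\Z^{kn}$, where $1\leq k\leq m$ is the rank of $\Lambda$. If $N$ is minimal, then it equals the non-trivial normal subgroup $N\cap T_\Delta$.
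\end{proof}

\begin{remark}
In case (ii) no such $N$ is minimal with respect to inclusion, since the squares in $N\cap T_\Delta$ form a smaller non-trivial normal subgroup. The content of the last part of the theorem is thus the rank statement for every $N$, which includes the bound of \cite[Prop.~5.1]{MV}.
\end{remark}

\begin{proof}[Proof of Corollary C]
Let $N$ be a non-trivial normal subgroup that is finite or central. By Theorem B we have $N\subseteq R$, so $n\geq1$. If $m\geq1$, then $N$ contains some $\tau_X\neq\id$. This is impossible, because $\tau_X$ has infinite order and does not commute with $\iota$. So $\Gamma$ is a clique and $N=\{\id,\iota\}$. Conversely, for a clique $\iota=-I$ is central.
\end{proof}

\section{Proof of Theorem D}

The maps $\gamma$, $\pi$, $\iota$ and the group $T_\Delta=\ker(\pi)$ are defined for $G_\Gamma$ as before, with $\Aut(G_\Delta)$ in place of $\GL_n(\Z)$. If $G_\Delta\cong\Z^n$, then $T_\Delta$ consists of those $\tau_X$ for which the column $z_i$ is zero whenever $w_i$ has finite order, and \eqref{conj} still holds. We use one textbook fact: in a free product, every element of finite order is conjugate into a factor \cite[Ch.~IV, \S1]{LS}.

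\begin{proof}[Proof of Theorem D]
Let $w$ be a vertex outside $\Delta$. A non-trivial finite normal subgroup of the free product $K_w$ would contain an element $a\neq1$ of a factor. For $b\neq1$ in another factor it would contain $[a,b]$, which has infinite order. So $K_w$ has no such subgroup. As $K_w$ has trivial center, $\gamma$ is injective on it, and \eqref{trivial} holds for every finite normal subgroup $N$ of $\Aut(G_\Gamma)$. By the two sentences following \eqref{trivial}, $N$ acts trivially on $G_\Gamma/G_\Delta$.

In case (i) this says that $N$ is trivial. In case (ii) an element of $N$ fixes $v_1$ and sends $w_i$ to $w_i$ or $w_iv_1$. The latter has even order, so $N$ is trivial. In case (iii) we may assume $n\geq1$, so that $T_\Delta$ is non-trivial and torsion-free. Proposition \ref{linear} gives $N\subseteq T_\Delta\rtimes\{\id,\iota\}$. An element $f\in N\cap T_\Delta\iota$ would give elements $[\tau_X,f]=\tau_{2X}$ of infinite order in $N$. Hence $N\subseteq T_\Delta$, and $N$ is trivial.

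Conversely, assume that (i), (ii) and (iii) all fail, and let $S$ be the torsion subgroup of $G_\Delta$. If $S$ is trivial, then $G_\Delta\cong\Z^n$ with $n\geq1$ and all $w_i$ have finite order. So $\pi$ is injective and $\iota$ is a central element of order $2$.

If $S$ is non-trivial, consider the automorphisms that act trivially on $G_\Gamma/S$. They form a normal subgroup $D$ because $S$ is characteristic, and $D$ is finite because each vertex has at most $|S|$ possible images. If some vertex of $\Delta$ has finite order greater than $2$, then inverting this vertex is a non-trivial element of $D$. Otherwise $\Delta$ has a vertex $v$ of order $2$, and as (ii) fails, some vertex $u\neq v$ of $\Gamma$ has even or infinite order. Sending $u$ to $uv$ and fixing the other vertices then defines an involution in $D$.
\end{proof}

\end{document}
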